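\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bracket}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Closed subsets of alcoves and their quotients]{Closed subsets at
every root of unity and for nonsimply-connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin classified the closed subsets of the Weyl alcove, that is, the fusion
subcategories attached to a simply-connected simple group at a positive
integer level. We extend his theorem in two directions. First, we classify
the closed subsets at every root of unity. Exactly two more exceptional
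alcoves appear, one for $F_4$ and one for $G_2$. Second, we classify all
closed subsets, degenerate or not, of the modular categories attached to
nonsimply-connected simple groups. Here the new exceptions are the special
orthogonal groups and their adjoint forms at level four, together with six
isolated theories. We also treat all compact connected semisimple groups,
provided the simple factors avoid an explicit list of low levels.
\end{abstract}
\maketitle

\section*{Introduction}

A quantum group at a root of unity determines a ribbon fusion category
whose simple objects are the weights in a Weyl alcove. A set of simple
objects is called closed if it spans a fusion subcategory. Closed sets tell
us whether the associated topological field theory factors. They also
produce further theories, through the quotient construction of Brugui\`eres
\cite{Br} and M\"uger \cite{Mu00}. Sawin \cite{Sawin} proved that at
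positive integer level every closed subset of the alcove belongs to one of
two families indexed by subgroups of the center, apart from a list of
exceptions at level two.

That theorem has two limitations. The first concerns the root of unity $q$.
Integer levels account for those $q$ for which the order $\ell$ of $q^2$ is
divisible by the lacing number. For the other $q$ the alcove has a
different shape and different fusion rules, and the category need not be
unitary. Theorem \ref{th:alcove} below completes the classification. The
only further exceptions are $F_4$ at $\ell=15$ and $G_2$ at $\ell=10$.

The second limitation concerns the group. The alcove describes
Chern--Simons theory for a simply-connected group $G$. The theory for a
quotient $G/H$ is a modular category in which the weights fixed by an
element of $H$ break into pieces, and a closed set may contain some of the
pieces without the others. Such sets cannot be read off from Sawin's list.
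Theorem \ref{th:quotient} determines all the closed sets, for every simple
$G$, every level, and every $H$ for which this modular category is defined.
Its proof does not require the fusion rules of the pieces. Theorem
\ref{th:semisimple} extends the answer to semisimple $G$ under a condition
which holds, for example, when all levels are at least five. These two
theorems concern the standard unitary choice of $q$.

The closest earlier results are the following. Coulembier, Etingof and
Newton \cite[Theorem 3.3.2]{CEN} show that the Verlinde category
$\mathsf{Ver}_p(G)$ is the product of a pointed category and a category
with no proper nontrivial tensor subcategory. This settles the case of
Theorem \ref{th:alcove} in which $\ell$ is prime, where neither new
exception occurs. For the groups $G/H$, Schopieray \cite{Sch} classified
the \emph{nondegenerate} fusion subcategories by estimating dimensions. He
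also found restrictive conditions for the existence of exceptional
degenerate ones, and examined the example of $\mathfrak{sl}_4$ at level
four. We remove the nondegeneracy hypothesis. The distinction matters,
because exceptional degenerate subcategories occur for $SO(N)$ at level
four for every even $N\geq6$.

Several of the exceptional theories are individually familiar. The
factorization for $A_1$ at level eight is in \cite{BD}. Others are
suggested by level-rank duality or by permutation gauging (compare
\cite{EJP}), and low rank coincidences for $F_4$ and $G_2$ are noted in
\cite{RSW}. Our claim is the completeness of the lists. For the sake of a
self-contained account we also prove that each listed exception occurs.

Section 1 fixes notation and collects the results we quote. Section 2
states the two classifications and develops the tools for them. Section 3
proves the first and reduces the second to a short list of cases, which
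Section 4 settles. Section 5 deals with semisimple groups.

\subsection*{Acknowledgments}
The idea of testing $\lambda\otimes\lambda^\dagger$ against the square of
the highest short root is Sawin's \cite{Sawin}. Lemmas \ref{lm:rules} and
\ref{lm:coset} adapt lemmas from \cite{Saw02,Sawin}; at integer level the
adjoint multiplicity in Lemma \ref{lm:rules} is computed in \cite{UW}.
Pulling a subcategory of a quotient back to the alcove and applying Sawin's
theorem is also basic to \cite{Sch}. The principle (M3) below comes from
\cite{DGNO}, and the relation between simple tensor products and
subcategories is a theme of \cite{BLR}.

\section{Quantum Groups, Alcoves and Quotients}

Let $\g$ be a simple Lie algebra of rank $r$, and let $G$ be the
corresponding compact simply-connected group. We number the simple roots
$\alpha_i$ and fundamental weights $\lambda_i$ as in \cite{Hum}. Write $Q$
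for the root lattice, $\W$ for the Weyl group, $\theta$ for the highest
root and $\beta$ for the highest short root. In the simply-laced case all
roots count as short. Let $m=|\theta|^2/|\beta|^2$, and let $h$ and
$\check h$ be the Coxeter and dual Coxeter numbers.

Let $q$ be a root of unity and $\ell$ the order of $q^2$. We normalize
$U_q(\g)$ so that $q$ is the parameter of the short roots. Put
\[
(\vartheta,k)=\begin{cases}
(\theta,\ \ell/m-\check h)&\text{if } m\mid\ell,\\
(\beta,\ \ell-h)&\text{if } m\nmid\ell.\end{cases}
\]
We assume $k\geq1$, since otherwise the alcove has at most one element. Set
$\alpha_0=-\vartheta$. The \emph{labels} of a weight $\lambda$ are
\[
a_0=k-\bracket{\lambda,\vartheta^\vee},\qquad
a_i=\bracket{\lambda,\alpha_i^\vee}\quad(1\leq i\leq r),
\]
and $a_i$ is called \emph{short} if $\alpha_i$ is short. The \emph{Weyl
alcove} $\Lambda_0$ is the set of weights whose labels are all nonnegative.
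Let $\W_0$ be the group generated by the reflections
$s_i(\lambda)=\lambda-(a_i+1)\alpha_i$ for $0\leq i\leq r$.

The tilting modules modulo negligible morphisms form a ribbon fusion
category whose simple objects are indexed by $\Lambda_0$. The multiplicity
of $\mu$ in $\lambda\otimes\gamma$ is
\begin{equation}\label{eq:racah}
N_{\lambda,\gamma}^{\mu}=\sum_{w\in\W_0}(-1)^w\,m_\gamma(w(\mu)-\lambda),
\end{equation}
where $m_\gamma$ denotes classical weight multiplicity, and it is at most
the classical tensor product multiplicity \cite{AP,Saw06}. We write
$X^\dagger$ for the dual of $X$, and $Y\subset X$ when $Y$ is a summand of
$X$. In any braided fusion category,
\begin{equation}\label{eq:end}
\dim\End(X\otimes Y)=\dim\Hom(X\otimes X^\dagger,Y\otimes Y^\dagger).
\end{equation}

A nonempty set $D$ of simple objects is \emph{closed} if it contains the
duals of its elements and the summands of their products. It is
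\emph{pointed} if all its elements are invertible. For an arbitrary object
$X$ we write $X\in D$ if all simple summands of $X$ lie in $D$. Dimensions
of objects are Frobenius--Perron dimensions, and
$\dim D=\sum_{X\in D}(\dim X)^2$, summed over simple $X$. A dimension less
than $2$ has the form $2\cos(\pi/n)$ with $n$ an integer
\cite[\S3.3]{EGNO}. We put $\phi=2\cos(\pi/5)$, so that $\phi^2=\phi+1$.

The \emph{currents} are the weight $0$ and the weights $k\lambda_i$ with
$\bracket{\lambda_i,\vartheta^\vee}=1$. They form a group under $\otimes$,
which we identify with the center $Z(G)$. Tensoring with a current permutes
the labels by a symmetry of the extended Dynkin diagram \cite{Saw02}. (If
$m\nmid\ell$, the only nonzero currents are $k\lambda_r$ for $B_r$ and
$k\lambda_1$ for $C_r$. The assertion then follows from \eqref{eq:racah},
because the symmetry normalizes $\W_0$ and has linear part in $\W$.) A
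subgroup $Z\subset Z(G)$ gives two closed sets: the set $\Delta_Z$ of its
currents, and the set $\Gamma_Z$ of weights in $\Lambda_0$ on whose
classical representations $Z$ acts trivially.

For $\so_N$ with $N\geq5$, which includes $C_2$ and $A_3$, we also write
weights in the usual orthogonal coordinates, omitting final zeros. We let
$y_i=(1,\dots,1)$ with $i$ ones, and we let $v$ be the current $(k)$.

By \eqref{eq:racah} the fusion rules depend only on $\g$ and $\ell$, so
\cite[Theorem 1]{Sawin} can be stated as follows.

\addtocounter{thm}{-1}
\begin{thm}[Sawin]\label{th:sawin}
If $m\mid\ell$, the closed subsets of $\Lambda_0$ are the sets $\Gamma_Z$
and $\Delta_Z$ and the following sets at $k=2$: for $E_7$, the sets
$\{0,\lambda_6\}$ and $\{0,\lambda_2,2\lambda_7\}$; for $E_8$, the set
$\{0,\lambda_1\}$; and for $\so_N$, the closed set generated by $y_j$,
where $j\mid N$ and $2<j<N/2$.
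\end{thm}

We need three consequences of \eqref{eq:racah}, valid for every $q$.

\begin{lem}\label{lm:rules}
Let $\lambda,\gamma\in\Lambda_0$.
\begin{enumerate}
\item[(a)] If $\sigma\in\W$ and $\mu=\lambda+\sigma(\gamma)\in\Lambda_0$,
then $\mu\subset\lambda\otimes\gamma$.
\item[(b)] If $\lambda$ has at least two nonzero labels, then
$\theta\in\Lambda_0$ and $\theta\subset\lambda\otimes\lambda^\dagger$.
\item[(c)] Suppose that $\vartheta=\beta$, that $k\geq2$, and that
$\lambda$ has $s$ nonzero short labels. Then $\lambda\otimes\beta$ is the
sum of $s-1$ copies of $\lambda$ and one copy of each
$\lambda+\alpha\in\Lambda_0$ with $\alpha$ a short root. In particular
$\beta\subset\lambda\otimes\lambda^\dagger$ if $s\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu\in\Lambda_0$ and let $w=s_{i_p}\cdots s_{i_1}$ be a reduced word.
The distances from $\lambda$ to $\mu,s_{i_1}(\mu),\dots,w(\mu)$ strictly
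increase, because each step reflects a point in a wall which has that point
and $\lambda$ strictly on the same side. In (a) we have
$|\mu-\lambda|=|\gamma|$, so only $w=1$ contributes to \eqref{eq:racah}.

In (b) the hypothesis forces $k\geq2$, and $k\geq3$ for $G_2$ with
$3\nmid\ell$. Hence $\theta\in\Lambda_0$. Nonzero vectors of $Q$ take at
most two lengths not exceeding $|\theta|$. So only words of length at most
two contribute to $N_{\lambda,\theta}^\lambda$. The identity contributes
$r$. The reflection $s_i$ contributes $-1$ if $a_i=0$ and nothing
otherwise. Words of length two contribute nonnegatively. At most $r-1$
labels vanish, so the total is positive.

For (c), read \eqref{eq:racah} as follows: add each weight of the
representation $\beta$ to $\lambda$, discard the results on walls of
$\W_0$, and move the others into $\Lambda_0$ with signs. A short root
$\alpha$ satisfies $\bracket{\alpha,\alpha_i^\vee}\geq-1$ unless
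$\alpha=-\alpha_i$. Thus $\lambda+\alpha$ lies in $\Lambda_0$ or on a wall,
except when $\alpha=-\alpha_i$ and $a_i=0$. In that case it equals
$s_i(\lambda)$ and cancels one copy of $\lambda$. The multiplicity of the
zero weight is the number of short simple roots, which is one less than the
number of short labels. The formula follows.
\end{proof}

We turn to nonsimply-connected groups, for which we always take $m\mid\ell$
and $q=e^{\pi i/\ell}$. The category is then modular, and its invertible
objects are the currents unless $(\g,k)=(E_8,2)$ \cite{Fuchs}. With
$|\theta|^2=2$, the twist of the current $k\lambda_i$ is
$e^{\pi ik|\lambda_i|^2}$. Call a subgroup $H\subset Z(G)$
\emph{admissible} if all its currents have twist $1$. For such $H$ let $\M$
be the quotient of $\Gamma_H$ by $\Delta_H$. Equivalently, $\M$ is the
category of local modules over the algebra $\bigoplus_{z\in H}z$. It is the
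modular category of $G/H$ at level $k$, and it has the following properties
(\cite{Br,Mu00}, \cite[\S4]{DGNO}).
\begin{enumerate}
\item[(Q1)] There is a faithful braided tensor functor $F$ from the span of
$\Gamma_H$ to $\M$. It preserves dimensions, and
\[\Hom(F(\lambda),F(\mu))\cong\bigoplus_{z\in H}\Hom(\lambda,z\otimes\mu).\]
Each simple object of $\M$ is a summand of some $F(\lambda)$, and is then
said to lie \emph{over} $\lambda$.
\item[(Q2)] The character group $\hat H$ acts on $\M$ by braided
autoequivalences. It fixes each $F(\lambda)$ and permutes the simple
objects over $\lambda$ transitively.
\end{enumerate}
Thus a simple object lies over a single $H$-orbit. If the stabilizer of
$\lambda$ in $H$ has order $s$, then $\dim\End F(\lambda)=s$. For $s\leq3$
this means that $F(\lambda)$ is a sum of $s$ distinct simple objects of
equal dimension.

An object $X$ \emph{centralizes} $Y$ if the double braiding on $X\otimes Y$
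is the identity. The simple objects centralizing a set $D$ form a closed
set $D'$. In a modular category the following hold.
\begin{enumerate}
\item[(M1)] For closed $D$ we have $D''=D$, and $\dim D\dim D'$ is the
dimension of the whole category \cite[Theorem 3.2]{Mu03}.
\item[(M2)] A simple object is invertible if and only if it centralizes
$X\otimes X^\dagger$ for every simple $X$ \cite[Corollary 6.9]{GN}.
\item[(M3)] Let $X$ and $Y$ be simple. If the unit $\one$ is the only
simple summand common to $X\otimes X^\dagger$ and $Y\otimes Y^\dagger$,
then $X\otimes Y$ is simple. If $X\otimes Y$ is simple, then $X$
centralizes $Y\otimes Y^\dagger$.
\end{enumerate}
The first part of (M3) is \eqref{eq:end}. For the second, the double
braiding is a scalar on $X\otimes Y$, and hence is the inverse scalar on
$X\otimes Y^\dagger$; see \cite[\S3.3]{DGNO}.

\section{The Closed Subsets}

\begin{thm}\label{th:alcove}
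For any simple $\g$ and any root of unity $q$ with $k\geq1$, the closed
subsets of $\Lambda_0$ are exactly:
\begin{enumerate}
\item[(a)] the sets $\Gamma_Z$ and $\Delta_Z$, for subgroups
$Z\subset Z(G)$;
\item[(b)] for $m\mid\ell$ and $k=2$, the exceptional sets of Theorem
\ref{th:sawin};
\item[(c)] for $F_4$ with $\ell=15$, the sets $\{0,\lambda_1\}$ and
$\{0,\lambda_3\}$;
\item[(d)] for $G_2$ with $\ell=10$, the sets $\{0,\lambda_2\}$ and
$\{0,2\lambda_1\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:quotient}
For any simple $\g$, any level $k\geq1$ and any admissible $H$, the closed
subsets of $\M$ are exactly:
\begin{enumerate}
\item[(a)] the set of all simple objects over $\Gamma$, where $\Gamma$ is a
set from Theorem \ref{th:sawin} with
$\Delta_H\subset\Gamma\subset\Gamma_H$;
\item[(b)] the groups of invertible objects, and their centralizers;
\item[(c)] in each line of the table below, the closed sets generated by a
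group of invertible objects together with a nonempty proper subset of the
simple objects $Y_1,\dots,Y_t$ over $\nu$;
\item[(d)] for $D_8$ at $k=2$ with $H=\{0,2\lambda_7\}$ or
$\{0,2\lambda_8\}$, four sets $\{\one,u,\sigma\}$ with $u$ invertible and
$\sigma\otimes\sigma=\one\oplus u$, one for each simple object $\sigma$ of
dimension $\sqrt2$.
\end{enumerate}
No set in {\rm(c)} or {\rm(d)} is of the form {\rm(a)} or {\rm(b)}.
\end{thm}
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|c|c|c|c}
&\g&k&H&\nu&t&\dim Y_i\\ \hline
1&A_1&8&Z(G)&4\lambda_1&2&\phi\\
2&A_7&2&\Z/2&\lambda_2+\lambda_6&2&\phi\\
3&C_8&1&Z(G)&\lambda_4&2&\phi\\
4&E_6&3&Z(G)&\lambda_4&3&\phi\\
5&C_4&2&Z(G)&\lambda_4&2&2\cos\frac{\pi}{7}\\
6&\so_N,\ N\geq5&4&\{0,v\}&(2)&2&1+2\cos\frac{2\pi}{N+2}\\
7&\so_N,\ 4\mid N,\ N\geq12&4&Z(G)&(2)&2&1+2\cos\frac{2\pi}{N+2}\\
8&\so_8&4&Z(G)&(2,2)&4&\phi
\end{array}
\]
For $N=8$, line 6 is understood to include its images under triality.

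Both proofs aim to show that a closed set with a noninvertible element
contains everything coming from the root lattice. In the alcove the
following lemma makes it enough to produce $\beta$.

\begin{lem}\label{lm:coset}
If $m\nmid\ell$, every closed subset $\Gamma\subset\Lambda_0$ containing
$\beta$ is one of the sets $\Gamma_Z$.
\end{lem}

\begin{proof}
The reflections $\lambda\mapsto\lambda-a_i\alpha_i$, for $0\leq i\leq r$,
generate an affine Weyl group which preserves each coset of $Q$. The orbit
of a weight $\lambda$ meets $\Lambda_0$ in exactly one point
$\pi(\lambda)$. We claim that for a short root $\alpha$ the difference
$\pi(\lambda+\alpha)-\pi(\lambda)$ is zero or a short root. We may assume
that $\lambda\in\Lambda_0$. Using the stabilizer of $\lambda$, we may also
assume that $\bracket{\alpha,\alpha_i^\vee}\geq0$ whenever $a_i=0$. Then
either $\lambda+\alpha\in\Lambda_0$, or $\alpha=-\alpha_i$ with $a_i=1$ and
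so $\pi(\lambda+\alpha)=\lambda$. This proves the claim.

The short roots generate $Q$. So any two weights of $\Lambda_0$ in one
coset of $Q$ are joined within $\Lambda_0$ by steps which are short roots.
By Lemma \ref{lm:rules}(a), $\Gamma$ is the intersection of $\Lambda_0$
with a union of cosets. The cosets meeting $\Gamma$ are closed under
addition, so they form the annihilator of a subgroup $Z\subset Z(G)$.
\end{proof}

For the rest of this section we are in the setting of Theorem
\ref{th:quotient}. A summand of $\beta\otimes\beta$ is either $\beta$ or a
dominant weight $\beta+\alpha$ with $\alpha$ a short root. The following
chart lists the nonzero weights of this form and the action of the
currents. We omit $E_8$, $F_4$ and $G_2$, which have no nonzero currents.
\begin{itemize}
\item $A_{n-1}$: the weights $\theta=\lambda_1+\lambda_{n-1}$ and
$2\theta$; for $n\geq3$, the weight $2\lambda_1+\lambda_{n-2}$ and its
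dual; for $n\geq4$, the weight $\lambda_2+\lambda_{n-2}$. The currents
rotate the $n$ labels.
\item $B_r$, $r\geq3$: the weights $(1)$, $(2)$, $(1,1)$. The nonzero
current exchanges $a_0$ and $a_1$.
\item $C_r$, $r\geq2$: those of $\lambda_2$, $2\lambda_1$, $2\lambda_2$,
$\lambda_1+\lambda_3$, $\lambda_4$ which exist. The nonzero current
exchanges $a_i$ and $a_{r-i}$ for all $i$.
\item $D_r$, $r\geq4$: the weights $(1,1)$, $(2)$, $(2,2)$, $(2,1,1)$,
$(1,1,1,1)$, and for $r=4$ also $(1,1,1,-1)$. The currents permute
$a_0,a_1,a_{r-1},a_r$ simply transitively. The current $v$ exchanges $a_0$
with $a_1$ and $a_{r-1}$ with $a_r$, and fixes the other labels. The other
two nonzero currents reverse $a_2,\dots,a_{r-2}$.
\item $E_6$: the weights $\lambda_2$, $2\lambda_2$, $\lambda_4$,
$\lambda_1+\lambda_6$. The currents rotate $(a_0,a_1,a_6)$ and
$(a_2,a_3,a_5)$.
\item $E_7$: the weights $\lambda_1$, $2\lambda_1$, $\lambda_3$,
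$\lambda_6$. The nonzero current exchanges $a_0$ with $a_7$, $a_1$ with
$a_6$, and $a_3$ with $a_5$.
\end{itemize}

Call the pair $(\g,k)$ \emph{small} in the following cases:
\begin{itemize}
\item $k=1$, and $\g$ is simply-laced or $B_r$ with $r\geq2$;
\item $k=2$, and $\g$ is $A_1$, $E_7$, $E_8$ or $\so_N$ with $N\geq5$;
\item $(\g,k)$ is $(A_1,4)$, $(A_2,3)$ or $(C_4,1)$.
\end{itemize}
Suppose that $(\g,k)$ is not small. Then Theorem \ref{th:sawin} has no
exceptional sets, $\beta$ lies in $\Lambda_0$, and no weight in the chart
is a current. In particular $\beta$ is noninvertible and
$\beta\otimes\beta$ contains no nonzero current.

Let $E$ be the closed set of all simple objects over $\Lambda_0\cap Q$. It
contains $X\otimes X^\dagger$ for every simple $X$. So by (M2), \emph{a
simple object which centralizes $E$ is invertible}. For closed $D$, the set
\[D^\flat=\{\lambda\in\Gamma_H: F(\lambda)\in D\}\]
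is a closed subset of the alcove containing $\Delta_H$. If $D$ is stable
under $\hat H$, then by (Q2) it consists of all simple objects over
$D^\flat$, and so it is of type (a) in Theorem \ref{th:quotient}. The same
holds if $D\supset E$, because for $X\in D$ over $\lambda$ we have
\[F(\lambda)\subset X\otimes X^\dagger\otimes F(\lambda)\subset
X\otimes F(\lambda^\dagger\otimes\lambda)\in D.\]
Pointed closed sets are of type (b). We call a closed set \emph{thin} if it
is not pointed and does not contain $E$. It remains to find the thin sets.

\begin{lem}\label{lm:test}
Suppose that $(\g,k)$ is not small.
\begin{enumerate}
\item[(a)] If $D$ is closed and $F(\nu)\in D$ for a weight $\nu$ which is
not a current, then $D\supset E$.
\item[(b)] The invertible objects of $\M$ are the images of the currents in
$\Gamma_H$. In particular they are fixed by $\hat H$.
\item[(c)] Let $\tau\in\Gamma_H$ be noninvertible, and suppose that
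$\tau\otimes\tau^\dagger$ contains no nonzero current; for instance, let
$\tau=\beta$. Then every thin set contains a simple object over a weight
$\nu\subset\tau\otimes\tau^\dagger$ with nontrivial stabilizer in $H$.
\item[(d)] If $Y$ is a simple object over $\nu$ and the stabilizer of $\nu$
in $Z(G)$ lies in $H$, then $\one$ is the only invertible summand of
$Y\otimes Y^\dagger$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Theorem \ref{th:sawin} to $D^\flat$.

A current fixes $\tau$ exactly when it occurs in
$\tau\otimes\tau^\dagger$. So $F(\tau)$ is simple and noninvertible for any
$\tau$ as in (c). Suppose that an invertible object lies over a weight
$\nu$ which is not a current. By (Q2) all summands of $F(\nu)$ are
invertible. By (a) the closed set of all invertible objects contains $E$,
and hence $F(\beta)$. This contradiction proves (b).

For (c), let $X$ be a noninvertible element of a thin set $D$. Suppose that
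$X\otimes X^\dagger$ and $F(\tau\otimes\tau^\dagger)$ share only the
summand $\one$. By (M3) the centralizer of $X$ contains
$F(\tau\otimes\tau^\dagger)$, so by (a) it contains $E$. This makes $X$
invertible. Hence $D$ contains a simple object over a nonzero
$\nu\subset\tau\otimes\tau^\dagger$. By (a), $F(\nu)$ is not simple.

For (d), an invertible summand has the form $F(z)$ and satisfies
$F(z)\otimes Y\cong Y$. Then $z\otimes\nu$ lies in the $H$-orbit of $\nu$,
and so $z\in H$.
\end{proof}

Part (c) will confine the thin sets to a few levels. At those levels it
will be enough to find one suitable thin set. Define a \emph{component} to
be a minimal nonpointed closed set which contains a noninvertible $Y$ such
that $\one$ is the only invertible summand of $Y\otimes Y^\dagger$. By
minimality the component is generated by $Y\otimes Y^\dagger$. So it lies
in $E$, and by (M2) it is centralized by all invertible objects.

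\begin{lem}\label{lm:dichotomy}
In any modular category, let $K$ be a component, with $Y$ as above, and let
$D$ be a closed set not containing $K$. Then $X\otimes Y$ is simple for
every simple $X\in D$, and $D$ centralizes $K$.
\end{lem}

\begin{proof}
By minimality $D\cap K$ is pointed. A common simple summand of
$X\otimes X^\dagger$ and $Y\otimes Y^\dagger$ lies in $D\cap K$, so it is
$\one$. Now apply (M3).
\end{proof}

\begin{lem}\label{lm:structure}
Suppose that $(\g,k)$ is not small and that $K$ is a thin component. Let
$K_1,\dots,K_t$ be its distinct translates under $\hat H$. They centralize
one another and generate $E$, and $t\geq2$. The thin sets are exactly the
sets generated by a group of invertible objects and a nonempty proper
subfamily of the $K_i$.
\end{lem}

\begin{proof}
The $K_i$ centralize one another by Lemma \ref{lm:dichotomy}. They generate
a nonpointed $\hat H$-stable subset of $E$, which equals $E$ by (Q2) and
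Lemma \ref{lm:test}(a). Thus $t\geq2$. For $S\subset\{1,\dots,t\}$ let
$K_S$ be generated by the $K_i$ with $i\in S$, and let $S^c$ be the
complement of $S$. We claim that
\begin{equation}\label{eq:key}
E\cap(K_{S^c})'\subset K_S\qquad\text{whenever } S\neq\emptyset.
\end{equation}
An element $W$ of the left side is a summand of some
$U_1\otimes\dots\otimes U_t$ with $U_i\in K_i$ simple. For $j\notin S$ we
have $U_j\subset W\otimes\bigotimes_{i\neq j}U_i^\dagger$, so $U_j$
centralizes $K_j$. It also centralizes the other $K_i$, so it is
invertible. By Lemma \ref{lm:test}(b) it is fixed by $\hat H$, and
therefore it lies in every $K_i$. This proves \eqref{eq:key}.

Let $D$ be thin and let $S=\{i:K_i\subset D\}$. By Lemma
\ref{lm:dichotomy}, $D\subset(K_{S^c})'$. The set $S$ is proper because
$D\not\supset E$, and nonempty because $D$ is not pointed. Let $P$ be the
group of all invertible objects, and let $L$ be generated by $P$ and $K_S$.
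From $E'\subset P$ and (M1) we get $P'\subset E$. So \eqref{eq:key},
applied to $S^c$, gives $L'\subset K_{S^c}$. Hence
$D\subset(K_{S^c})'\subset L$. Each element $X$ of $D$ therefore equals
$g\otimes U$ with $g\in P$ and $U\in K_S$, and
$g\subset X\otimes U^\dagger\in D$. Thus $D$ is generated by $D\cap P$ and
$K_S$.

Conversely, a set of the stated form is not pointed and is centralized by
some $K_j$. Since $K_j$ is not pointed, the set cannot contain $E$.
\end{proof}

\section{Proofs of the Theorems}

By Theorem \ref{th:sawin}, we need to prove Theorem \ref{th:alcove} only
when $m\nmid\ell$. In that case $m\mid h$, so $m\nmid k$. The numbers
$\bracket{\lambda_i,\beta^\vee}$ are
\[
B_r:\ 2,\dots,2,1;\qquad C_r:\ 1,2,\dots,2;\qquad F_4:\ 2,4,3,2;\qquad
G_2:\ 2,3.
\]
For $F_4$ we use the coordinates $\theta=\lambda_1=(1,1,0,0)$,
$\lambda_3=\frac12(3,1,1,1)$ and $\beta=\lambda_4=(1,0,0,0)$. For $G_2$ we
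have $\beta=\lambda_1$ and $\theta=\lambda_2$, and the short roots are
$\pm\beta$, $\pm(\theta-\beta)$ and $\pm(2\beta-\theta)$. The first two
subsections prove Theorem \ref{th:alcove}, and the last two concern Theorem
\ref{th:quotient}.

\subsection{If $m\nmid\ell$: the lowest levels}
When $k=1$ every weight is a current. For $G_2$ at $k=2$ the alcove has two
elements, so its closed subsets are $\{0\}$ and $\Lambda_0$.

For $F_4$ at $k=3$ and $G_2$ at $k=4$, that is, for $\ell=15$ and
$\ell=10$, the alcove is $\{0,\beta,\theta,\xi\}$, with $\xi=\lambda_3$ and
$\xi=2\lambda_1$ respectively. All weights are self-dual. In both cases
Lemma \ref{lm:rules}(c) gives
\[
\beta\otimes\beta=0\oplus\beta\oplus\theta\oplus\xi,\qquad
\theta\otimes\beta=\beta\oplus\xi,\qquad
\xi\otimes\beta=\beta\oplus\theta.
\]
The positive eigenvector of these rules shows that $\dim\beta=\phi^2$ and
$\dim\theta=\dim\xi=\phi$. Since $\beta\subset\theta\otimes\xi$, it follows
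that $\theta\otimes\xi=\beta$. The complement of $0$ in
$\theta\otimes\theta$ has dimension $\phi$. It is not $\xi$, because
$\theta\not\subset\theta\otimes\xi$. So
$\theta\otimes\theta=0\oplus\theta$, and in the same way
$\xi\otimes\xi=0\oplus\xi$. The closed subsets are therefore $\{0\}$,
$\{0,\theta\}$, $\{0,\xi\}$ and $\Lambda_0$.

\subsection{If $m\nmid\ell$: the remaining levels}
Now $k\geq3$, and $k\geq5$ for $F_4$ and $G_2$. Let $\Gamma$ be a closed
set containing a weight $\lambda$ which is not a current.

We first show that $\theta\in\Gamma$. By Lemma \ref{lm:rules}(b) we may
assume that $\lambda$ has only one nonzero label. As $m\nmid k$, either
$\g=F_4$, $\lambda=j\lambda_3$ and $k=3j$, or $\g=G_2$, $\lambda=j\beta$
and $k=2j$. In the first case $\lambda\otimes\beta$ contains
$(j-1)\lambda_3+\beta$ and $(j-1)\lambda_3+\theta$. In the second it
contains $(j-1)\beta$ and $(j-2)\beta+\theta$. By \eqref{eq:end}, $\Gamma$
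contains a nonzero summand $\nu$ of $\beta\otimes\beta$. Since
$\bracket{\nu,\beta^\vee}\leq4<k$, the weight $\nu$ has at least two
nonzero labels, and so $\theta\in\Gamma$.

By Lemmas \ref{lm:rules}(c) and \ref{lm:coset}, it now suffices to find an
element of $\Gamma$ with two nonzero short labels. Note that $a_0$ is
short.
\begin{itemize}
\item For $C_r$ with $r\geq2$, the weight $\theta=2\lambda_1$ has $a_0=k-2$
and $a_1=2$.

\item For $B_r$ with $r\geq3$, a weight with integer coordinates $x_i$ has
$a_0=k-2x_1\neq0$ and $a_r=2x_r$. So we need $x_r\neq0$. By Lemma
\ref{lm:rules}(a), $\Gamma$ contains $y_i$ for each even $i\leq r$, which
settles the case of even $r$. If $r$ is odd and $k\geq5$, then
$y_{r-1}\otimes\theta$ contains $(2,1,\dots,1)$, with $x_r=1$. If $r$ is
odd and $k=3$, then Lemma \ref{lm:rules}(c) gives
$\beta\otimes\beta=0\oplus\theta$, and shows that $y_r$ occurs in both
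$y_{r-1}\otimes\beta$ and $y_r\otimes\beta$. Hence
$y_r\subset y_{r-1}\otimes\beta\otimes\beta\in\Gamma$.

\item For $F_4$, the weight $2\beta=\theta+(1,-1,0,0)$ lies in $\Gamma$ by
Lemma \ref{lm:rules}(a). It has $a_0=k-4$ and $a_4=2$.

\item For $G_2$, Lemma \ref{lm:rules}(c) shows that $\theta\otimes\beta$ is
the sum of the three weights $\beta$, $2\beta$, $\beta+\theta$, and that
$\beta\otimes\beta$ is the sum of $0$, $\beta$, $\theta$, $2\beta$. By
\eqref{eq:end},
\[N_{\theta,\theta}^{\beta}+N_{\theta,\theta}^{\theta}
+N_{\theta,\theta}^{2\beta}=2.\]
The middle term is at most its classical value $1$. So $\Gamma$ contains
$\beta$ or $2\beta$, and both have $a_0\neq0$ and $a_1\neq0$.
\end{itemize}
This proves Theorem \ref{th:alcove}.\qed

\subsection{If $(\g,k)$ is small}
Theorem \ref{th:quotient} reduces to Theorem \ref{th:sawin} when $H$ is
trivial, and it is immediate when $\M$ is pointed. So let $H$ be
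nontrivial. Admissibility rules out $(B_r,1)$, $(A_1,2)$ and $(E_7,2)$, and
$E_8$ has trivial center. The simply-laced theories at level one are
pointed. For $(A_1,4)$, $(A_2,3)$ and $(C_4,1)$, the set $\Gamma_H$
consists of the currents and one weight of dimension $|H|$ fixed by $H$, so
$\M$ is pointed.

There remains $\so_N$ at level two; see \cite[\S3]{Sawin} and
\cite[\S3]{NR} for the following facts. The weights with integer
coordinates are the currents and the $y_i$ with $0<i<N/2$. Each such $y_i$
has dimension $2$ and is fixed by $v$. For $N=2r$ there are four other
weights, each of dimension $\sqrt r$.

If $v\in H$, all weights in $\Gamma_H$ have integer coordinates, and $\M$
is pointed. Otherwise $N=2r$ with $r$ even, and up to a diagram symmetry
$H=\{0,2\lambda_r\}$. Admissibility means that $r=4p$ for an integer $p$.
The set $\Gamma_H$ consists of the currents, the $y_{2i}$, and the weights
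$\lambda_r$ and $\lambda_1+\lambda_{r-1}$. The current $2\lambda_r$ sends
$y_i$ to $y_{r-i}$ and fixes the last two weights, which $v$ exchanges. So
the simple objects of $\M$ are:
\begin{itemize}
\item the invertible objects $\one$, $f=F(v)$, and $u_+,u_-$ over $y_{2p}$;
\item the objects $x_i=F(y_{2i})$ for $0<i<p$, of dimension $2$;
\item four objects of dimension $\sqrt p$, which we call spinors.
\end{itemize}
The first two kinds make up $E$, and $\dim\M=8p$. Tensoring with $f$ fixes
each $x_i$, exchanges $u_+$ and $u_-$, and fixes no spinor. For $p=1$ the
category is pointed, so let $p\geq2$.

Let $D$ be a nonpointed closed set containing exactly $c$ spinors. If
$x_i\in D$ then $f\in D$, since $f\subset x_i\otimes x_i^\dagger$. So if
$c=0$, then $D$ is stable under $\hat H$ and is of type (a). If $c>0$, then
$D$ is faithfully $\Z/2$-graded with even part $D\cap E$. The two parts
have equal dimension \cite[Theorem 3.5.2]{EGNO}, so $\dim(D\cap E)=cp$, and
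$\dim D'=4/c$ by (M1). For $c\geq2$ this makes $D'$ pointed, and $D=D''$ is
of type (b). For $c=1$ we have $f\notin D$. Then $D\cap E$ is a proper
subgroup of $\{\one,f,u_+,u_-\}$ of order $p$, and so $p=2$.

Finally let $p=2$ and let $\sigma$ be any spinor. Then
$\sigma\otimes\sigma^\dagger=\one\oplus u$, where $u$ is invertible and
fixes $\sigma$. So $u=u_\pm$. All weights are self-dual, so
$\sigma^\dagger$ is either $\sigma$ or its translate under $\hat H$. In the
second case $\hat H$ would fix $\sigma\otimes\sigma^\dagger$, whereas it
exchanges $u_+$ and $u_-$. Thus $\sigma^\dagger=\sigma$, and
$\{\one,u,\sigma\}$ is the unique closed set whose only spinor is $\sigma$.
These are the sets in (d). They are neither $\hat H$-stable nor pointed.
They are not centralizers of pointed sets either, since by (M2) such a
centralizer contains $f\subset x_1\otimes x_1^\dagger$.

\subsection{If $(\g,k)$ is not small}\label{ss:list}
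Suppose that a thin set exists. By Lemma \ref{lm:test}(c), a nonzero
element of $H$ fixes a weight in the chart. We go through the chart,
discarding the small pairs.
\begin{itemize}
\item For $A_{n-1}$, each weight in the chart has at most three nonzero
labels. It is fixed by a nontrivial rotation only if these labels are equal
and lie at two or three equally spaced nodes. For $\theta$ this gives only
small pairs. For $2\lambda_1+\lambda_{n-2}$ and its dual it never happens.
For $2\theta$ it gives $(n,k)=(2,8),(3,6),(4,4)$. For
$\lambda_2+\lambda_{n-2}$ it gives $(n,k)=(4,4),(6,3),(8,2)$.

\item For $B_r$, the equation $a_0=a_1$ leaves only the weight $(2)$ at
$k=4$.

\item For $C_r$, we find $2\lambda_2$ at $(r,k)=(2,4),(4,2)$, the weight
$\lambda_1+\lambda_3$ at $(4,2)$, and $\lambda_4$ at $(4,2),(8,1)$.

\item For $D_r$ we have $k\geq3$, and the labels $(a_0,a_1,a_{r-1},a_r)$
must fall into two equal pairs. For $(1,1)$, $(2)$ and $(2,2)$ they are
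$(k-2,0,0,0)$, $(k-2,2,0,0)$ and $(k-4,0,0,0)$. For $(2,1,1)$ they are
$(k-3,1,0,0)$ if $r\geq5$ and $(k-3,1,1,1)$ if $r=4$. For $(1,1,1,1)$ they
are $(k-2,0,0,0)$ if $r\geq6$ and $(k-2,0,1,1)$ if $r=5$. If $r=4$, the
weights $(1,1,1,\pm1)$ are triality images of $(2)$. So $k=4$. For $r\geq5$
the fixing current must be $v$, and for $r=4$ triality allows us to assume
that it is.

\item For $E_6$, we find $\lambda_4$ and $\lambda_1+\lambda_6$ at $k=3$.
For $E_7$, no weight in the chart is fixed.
\end{itemize}

Next we impose admissibility. For $A_{n-1}$ the twist of $k\lambda_j$ is
$e^{\pi ikj(n-j)/n}$, which forces $|H|=2$ for $(A_7,2)$ and $|H|=3$ for
$(A_5,3)$. For $\so_{2r}$ at level four the currents other than $0$ and $v$
have twist $(-1)^r$. So $H=\{0,v\}$, or else $r$ is even and $H=Z(G)$. In
the other cases $Z(G)$ has prime order and is admissible. We are left with
the eight lines of the table, and with $(A_2,6)$ and $(A_5,3)$ for $|H|=3$.

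The next section excludes these last two cases. It also shows that in each
line of the table the $Y_i$ generate $t$ distinct thin components. Lemma
\ref{lm:structure} then says that the thin sets are those in (c). None of
them is of type (a), by Lemma \ref{lm:test}(a). None is of type (b),
because the centralizer of a pointed set contains all the components, and
hence $E$. This will complete the proof of Theorem \ref{th:quotient}.

\section{The Exceptional Quotients}

\subsection{The cases $A_2$ at level $6$ and $A_5$ at level $3$}
In each case $H$ fixes exactly one weight $\nu\in\Lambda_0\cap Q$, namely
$2\theta$ or $\lambda_2+\lambda_4$. Its stabilizer in $Z(G)$ is $H$.
Suppose that there is a thin set, and take a minimal one. By Lemma
\ref{lm:test}(c) and (d), it contains an object $Y_1$ over $\nu$ and is a
component. By Lemma \ref{lm:structure} it has three translates $K_i$, which
contain the three objects $Y_i$ over $\nu$, and $K_1$ and $K_2$ generate a
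thin subset of $E$. This subset contains $Y_1\otimes Y_2$, which is simple
by Lemma \ref{lm:dichotomy}. By Lemma \ref{lm:test}(a), every noninvertible
element of a thin subset of $E$ lies over $\nu$. Hence
$(\dim Y_1)^2=\dim Y_1$, which is impossible. So there are no thin sets.

\subsection{The cases $A_1$, $A_7$, $C_8$ and $E_6$ (lines 1--4)}
\label{ss:fib}
We first check that $\dim\nu=t\phi$. Put $[j]=\sin(j\pi/10)/\sin(\pi/10)$,
so that $[10-j]=[j]$ and $[5]=2\phi$. In lines 1 and 3, the graph of
tensoring with $\lambda_1$ is a path with nine vertices whose middle vertex
is $\nu$. So $\dim\nu=[5]$. In line 2, $\nu$ is the product of $\lambda_4$
with a current, and has dimension $[8][7][6][5]/([4][3][2])=[5]$.

In line 4, the set $\Lambda_0\cap Q$ consists of the three currents, the
three weights in the orbit of $\theta$, and the weights
$\lambda_1+\lambda_6$ and $\lambda_4$. Let $a$, $b$, $c$ be the dimensions
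of $\theta$, $\lambda_1+\lambda_6$, $\lambda_4$. Lemma \ref{lm:rules}(c)
gives
\[a^2=1+a+b+c,\qquad ab=3a+2b+c,\qquad ac=3a+b.\]
By the Perron--Frobenius theorem there is only one positive solution, and
it is $(a,b,c)=(\phi^3,3\phi^2,3\phi)$.

In each line the stabilizer of $\nu$ has order $t$, so a simple object $Y$
over $\nu$ has dimension $\phi$. Then $Y\otimes Y^\dagger=\one\oplus U$,
where $U$ is simple and self-dual of dimension $\phi$. The product
$U\otimes Y$ contains $Y$, so it equals $Y\oplus g$ with $g$ invertible.
Hence $U\cong g\otimes Y^\dagger$, and
\[U\otimes U\cong U\otimes U^\dagger\cong Y^\dagger\otimes Y=\one\oplus U.\]
Thus $\{\one,U\}$ is a component. It is thin, since $E$ has at least $t$
noninvertible elements. When $H=Z(G)$ we have $g=\one$, so $U=Y$. In line
2, $U$ lies over $\nu$ by Lemma \ref{lm:test}(c), since $\nu$ is the only
fixed weight in the chart. By (Q2), each $\{\one,Y_i\}$ is a thin
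component.

\subsection{The case $C_4$ at level $2$ (line 5)}\label{ss:c4}
In all the remaining cases, thin sets arise from a factorization of the
adjoint object.

\begin{lem}\label{lm:split}
Suppose that $(\g,k)$ is not small. Let $\nu\in\Lambda_0\cap Q$ have at
least two nonzero labels, and let its stabilizer in $Z(G)$ be a subgroup of
$H$ of order two. Suppose that $F(\theta)$ is simple, and that
$\dim\nu=2d$ and $\dim\theta=d^2$ for some $d$. Then the two objects over
$\nu$ satisfy $F(\theta)\cong Y_1\otimes Y_2^\dagger$, and they generate
two distinct thin sets.
\end{lem}

\begin{proof}
By Lemma \ref{lm:rules}(b), $F(\theta)$ is a summand of some
$Y_i\otimes Y_j^\dagger$. The dimensions agree, so the two are isomorphic.
We have $i\neq j$, since $Y_i\otimes Y_i^\dagger$ contains $\one$. As
$F(\theta)$ is self-dual, we may take $(i,j)=(1,2)$. By (M3), $Y_1$
centralizes $Y_2\otimes Y_2^\dagger$, which has a noninvertible summand by
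Lemma \ref{lm:test}(b) and (d). So the set generated by $Y_1$ does not
contain $E$, and is thin. By Lemma \ref{lm:test}(a) it does not contain
$Y_2$. The same holds with the indices exchanged.
\end{proof}

For $C_4$ at level two, the weight $\nu=\lambda_4$ has $a_0=a_4=1$, and
$\theta=2\lambda_1$ has trivial stabilizer. The quantum Weyl dimension
formula gives $\dim\nu=2d$ and $\dim\theta=d^2$ with $d=2\cos(\pi/7)$. So
Lemma \ref{lm:split} applies. Since $H=Z(G)$, the only invertible object is
$\one$, and every minimal thin set is a component. The number of its
translates divides $|H|=2$. By Lemma \ref{lm:structure} there are exactly
two thin sets, and both are components. They must be the sets generated by
$Y_1$ and by $Y_2$.

\subsection{The case $SO(N)$ at level $4$ (line 6)}
Put $\kappa=k+\check h=N+2$ and $d=1+2\cos(2\pi/\kappa)$. Let $\rho$ be
half the sum of the positive roots. The dimension of a weight is the value
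of its classical character at $g=\exp(2\pi i\rho/\kappa)$. The character
$\chi$ of the vector representation satisfies
\[
\chi(g^j)=1+\frac{\sin((N-1)j\pi/\kappa)}{\sin(j\pi/\kappa)}
\qquad(j=1,2),
\]
so $\chi(g)=1+d$ and $\chi(g^2)=-2\cos(4\pi/\kappa)=2-(d-1)^2$. The square
of the vector representation is $0\oplus\theta\oplus\nu$, where $\theta$ is
the exterior square and $\nu=(2)$. Therefore
\[
\dim\theta=\tfrac12\bigl(\chi(g)^2-\chi(g^2)\bigr)=d^2,\qquad
\dim\nu=(1+d)^2-1-d^2=2d.
\]
The weight $\nu$ has two nonzero labels and has stabilizer $\{0,v\}$ in
$Z(G)$, and $\theta$ has trivial stabilizer. So Lemma \ref{lm:split}
applies for every admissible $H$ containing $v$.

Now let $H=\{0,v\}$. The vector representation lies in $\Gamma_H$, so it
may serve as $\tau$ in Lemma \ref{lm:test}(c). Every thin set therefore
contains $Y_1$ or $Y_2$. The set $K_1$ generated by $Y_1$ is thin and does
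not contain $Y_2$, so each of its nonpointed closed subsets contains $Y_1$.
Thus $K_1$ is minimal, and by Lemma \ref{lm:test}(d) it is a component. The
same is true of the set $K_2$ generated by $Y_2$.

These components are degenerate when $N$ is even. Indeed, the current
$(2,\dots,2)$ then gives a nontrivial invertible object of $E$, with twist
$(-1)^{N/2}$. It centralizes both components, so by \eqref{eq:key} it lies
in both.

\subsection{The case $PSO(N)$ at level $4$ (lines 7 and 8)}
Here $4\mid N$, $N\geq8$ and $H=Z(G)$, so $\one$ is the only invertible
object. Keep $d$ as above. By Lemma \ref{lm:split} there is a thin set, and
a minimal one is a component. Let $K_1,\dots,K_t$ be its translates. Since
$|H|=4$, we have $t=2$ or $t=4$.

An element of $K_i$ which lies in the set generated by the other $K_j$
centralizes $E$, and so it is $\one$. If two closed sets meet only in
$\one$, then for simple $A,B$ in the first and simple $C,D$ in the second,
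the space
\[\Hom(A\otimes C,B\otimes D)\cong
\Hom(B^\dagger\otimes A,D\otimes C^\dagger)\]
has dimension $\delta_{A,B}\delta_{C,D}$. By induction, each element of $E$
is uniquely a product $U_1\otimes\dots\otimes U_t$ with $U_i\in K_i$
simple. Apply this to $F(\theta)$. It is fixed by $\hat H$, so $\hat H$
permutes its factors transitively, and $\dim U_i=d^{2/t}$.

Suppose that $N\geq12$. Then $\phi^2<d<3$, so $\sqrt d$ lies strictly
between $2\cos(\pi/5)$ and $2\cos(\pi/6)$ and is not a dimension. Hence
$t=2$. As in Section \ref{ss:c4}, the two components are generated by the
two objects over $(2)$. This is line 7.

Suppose that $N=8$, so that $d=\phi^2$. By triality, Lemma \ref{lm:split}
applies to $2\lambda_3$ as well as to $2\lambda_1$, and these weights lie
in different $H$-orbits. If $t$ were $2$, we would obtain two different
factorizations of $F(\theta)$ with one factor in each of $K_1$ and $K_2$.
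So $t=4$ and $\dim U_i=\phi$. The argument of Section \ref{ss:fib} shows
that $K_i=\{\one,U_i\}$. By Lemma \ref{lm:test}(c) and (Q2), the four $U_i$
are the simple objects over some weight $\mu$ in the chart, which must be
fixed by all of $H$. By Section \ref{ss:list}, $\mu$ is $(2,2)$ or
$(2,1,1)$. The second has four nonzero labels. If it were $\mu$, Lemma
\ref{lm:rules}(b) would place $F(\theta)$, of dimension $\phi^4$, inside
some $U_i\otimes U_j$, of dimension $\phi^2$. So $\mu=(2,2)$. This is line
8, and Theorem \ref{th:quotient} is proved.\qed

\section{From Simple to Semisimple Groups}

Let $G=G_1\times\dots\times G_n$ be a product of simply-connected simple
groups, with levels $k_1,\dots,k_n$. Its alcove is the product of the
alcoves of the factors. Let $H$ be any admissible subgroup of $Z(G)$, not
necessarily a product of subgroups of the $Z(G_i)$. The modular category
$\M$ of $G/H$ is defined as before, and it satisfies (Q1) and (Q2). We
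assume that no pair $(\g_i,k_i)$ is small. This holds, for example, if
every $k_i\geq3$ and neither $(A_1,4)$ nor $(A_2,3)$ occurs.

Let $E_i$ be the set of simple objects over the root lattice of the $i$th
factor, and let $H_i=H\cap Z(G_i)$. For two weights of the $i$th factor,
only the elements of $H_i$ contribute to the sum in (Q1). So $E_i$ spans
the same braided category as the set $E$ for the group $G_i/H_i$. If
$(\g_i,k_i,H_i)$ occurs in the table, then $E_i$ is generated by the $t$
components found in Section 4. Otherwise there are no thin sets for
$G_i/H_i$, and $E_i$ is itself a component, as one sees by applying Lemma
\ref{lm:test}(d) to $\beta$. Let $\mathcal K$ be the collection of all
these components. For $S\subset\mathcal K$, let $K_S$ be the closed set
generated by the members of $S$, and let $K^S$ be the centralizer of the
members of $\mathcal K\setminus S$.

\begin{thm}\label{th:semisimple}
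Suppose that no pair $(\g_i,k_i)$ is small. For each $S\subset\mathcal K$,
the set $K^S$ is faithfully graded by a finite abelian group $A_S$, with
$K_S$ as its part of degree zero. The closed subsets of $\M$ correspond
bijectively to the pairs $(S,L)$, where $S\subset\mathcal K$ and $L$ is a
subgroup of $A_S$. The pair $(S,L)$ corresponds to the set of elements of
$K^S$ with degree in $L$.
\end{thm}

\begin{proof}
By Lemma \ref{lm:dichotomy}, distinct components centralize one another,
and a closed set $D$ satisfies $K_S\subset D\subset K^S$, where $S$ is the
set of members of $\mathcal K$ contained in $D$. No component of $E_i$
centralizes itself, for then it would centralize $E_i$ and be pointed. So
these inclusions determine $S$.

We show next that $X\otimes X^\dagger\in K_S$ for each simple $X\in K^S$.
Let $X$ lie over $\lambda=(\lambda^{(1)},\dots,\lambda^{(n)})$, and let $I$
be the set of $i$ such that some component of $E_i$ belongs to $S$. For
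$i\notin I$, the object $X$ centralizes $E_i$. The set $E_i$ is
$\hat H$-stable, so $F(\lambda)$ centralizes it too. As $F$ is faithful and
braided, $\lambda^{(i)}$ centralizes all root lattice weights in its
alcove, and by (M2) it is invertible. Therefore each simple summand $W$ of
$X\otimes X^\dagger\subset F(\lambda\otimes\lambda^\dagger)$ lies in the
set generated by the $E_i$ with $i\in I$.

Write $W\subset\bigotimes_K U_K$, where $K$ runs over the components of
these $E_i$ and $U_K\in K$ is simple. Suppose that $K\subset E_i$ and
$K\notin S$. Then $W$ and all the other factors centralize $K$, so $U_K$
does too. Hence $U_K$ centralizes $E_i$ and is invertible. As in the proof
of \eqref{eq:key}, it lies in every component of $E_i$, and one of these
belongs to $S$. Thus $W\in K_S$.

So $K_S$ contains the adjoint subcategory of $K^S$. The closed subsets of
$K^S$ which contain its adjoint subcategory correspond to the subgroups of
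its universal grading group \cite[\S3]{GN}, and this group is abelian
because $K^S$ is braided. Take $A_S$ to be its quotient by the subgroup
corresponding to $K_S$.
\end{proof}

\end{document}
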